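# Linear Algebraic Groups Up to a Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrushovski's algorithm for differential Galois groups starts by approximating a subgroup of $\mathrm{GL}_n$, up to a torus, by a group whose equations have degree bounded in terms of $n$. The best known bound is $(4n)^{3n^2}$. We prove that the optimal degree is exactly $n-1$ for all $n\ge 471$, and that degree $470$ suffices for reductive groups of every dimension, building on the solution of Larsen's conjecture by Guralnick and Tiep. We also obtain toric envelopes defined in polynomial degree, a parallel algorithm for the Tits alternative, and a test for Liouvillian solvability that uses one tensor power of fixed order.

## 1. Introduction

### 1.1 Groups up to a torus

Suppose that an algebraic group $G\le \mathrm{GL}_n(\mathbb C)$ is given indirectly, as the Zariski closure of some matrices or as the Galois group of a differential equation. For each $d$, one can compute the polynomials of degree at most $d$ that vanish on $G$. But no single $d$ captures every $G$: already the group of $m$-th roots of unity needs degree $m$.

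Hrushovski's remedy [12] is to aim first at a larger group $H$ whose unipotent elements all lie in $G$. The identity components of $G$ and $H$ then differ only by a torus, which is dealt with afterwards. We call such an $H$ an *envelope* of $G$; it is the proto-Galois group of Feng [8]. Hrushovski proved that every $G$ has an envelope whose equations have degree bounded in terms of $n$ alone. Write $d(n)$ for the least such bound.

The size of $d(n)$ governs the first step of the algorithm. Feng [8] bounded it by a tower of exponentials, Sun [22] by a triple exponential, and Amzallag, Minchenko and Pogudin [1] by $(4n)^{3n^2}$. Related estimates underlie the degree bounds for Zariski closures in [18].

The bound of [1] is on the degree of $H$ as a variety, and for that quantity exponential growth is unavoidable. The degree of the equations can be much smaller. For instance, the monomial matrices have $n!$ components and are defined by quadrics. These works thus leave open whether $d(n)$ is polynomial. We determine it exactly for all large $n$.

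### 1.2 Equations and tensor invariants

When $G$ is reductive, its homogeneous equations of degree $d$ carry the same information as the endomorphisms of $V^{\otimes d}$ that commute with it, where $V=\mathbb C^n$. The question becomes how long a small group can imitate a larger one on tensor powers. For example, the binary icosahedral group imitates $\mathrm{SL}_2$ up to the fifth power.

Larsen observed that a subgroup imitating a classical group on the square of its natural module is either finite modulo scalars or contains the derived group (see Katz [14]). Guralnick and Tiep [10] proved his conjecture that the fourth power rules out the finite case. This has been used, for instance, to test the universality of quantum gates [20].

In our problem the larger group is not given in advance. It may be disconnected, have many simple factors, and act in any representation. The key observation is that its Lie algebra always lies in $\mathrm{End}(V)$, and that invariants of a single simple ideal can be summed over conjugates to give invariants of $G$. This reduces the problem to finite groups of automorphisms of one simple Lie algebra.

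### 1.3 Unipotent radicals

A general group is a semidirect product $U\rtimes L$, with $U$ unipotent and $L$ reductive. In a suitable basis its elements $g$ are block triangular, with diagonal part $\ell(g)\in L$. The remaining condition on $g$ is
$$\log\big(g\,\ell(g)^{-1}\big)\in \mathrm{Lie}(U).\tag{$\dagger$}$$
This is linear in a logarithm, but it involves many inverses. Each term, however, inverts each diagonal block at most once and never inverts the first one. Clearing denominators therefore gives degree at most $n-1$. Newton's identities show that this cannot be improved.

### 1.4 Contributions and Applications

The main results are in Section 4. Every reductive group has an envelope defined in degree $470$ (Theorem 1), and every group has one defined in degree $\max(n-1,470)$ (Theorem 2). With the lower bound of Section 5.1, this gives
$$d(n)=n-1\qquad\text{for all } n\ge 471 .$$
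Through [10], these theorems depend on the classification of finite simple groups. Without it we obtain $d(n)\le 8n^2$ (Corollary 1).

Section 5 also contains two applications. Virtual solvability of a finitely generated group of rational matrices, shown to be decidable in polynomial time by Beals [3], is in $\mathsf{NC}^2$. Liouvillian solvability of a completely reducible differential system can be read off the rational solutions of one system of polynomial size.

The envelopes of [1] have the special form $T\cdot G$ with $T$ a torus. In Section 6 we show that these too can be defined in polynomial degree, namely $O(n^3\log n)$.

## 2. Preliminaries

We refer to [4, 9] for algebraic groups and their representations. We fix $V=\mathbb C^n$ with $n\ge2$, and let $\mathrm{GL}(V)$ act on $E=\mathrm{End}(V)$ by conjugation. Groups are Zariski closed unless stated otherwise, and $G^\circ$ is the identity component of $G$.

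A group is *reductive* if its unipotent radical is trivial; it need not be connected. A subgroup of $\mathrm{GL}(V)$ is reductive if and only if $V$ is completely reducible, and then so are all its rational representations. By Mostow's theorem [16], every group is a semidirect product $G=U\rtimes L$ of its unipotent radical and a reductive subgroup.

We write $G^u$ for the subgroup generated by the unipotent elements of $G$. It equals $U\cdot[L^\circ,L^\circ]$, which is also the intersection of the kernels of the characters of $G^\circ$.

**Definition 1.** An *envelope* of $G$ is a group $H\supseteq G$ with $H^u=G^u$. It is *toric* if $H=T\cdot G$ for a torus $T$. A group is *defined in degree $d$* if it is the set of invertible common zeros of some polynomials of degree at most $d$ in the matrix entries.

Notice that any group between $G$ and an envelope of $G$ is again an envelope.

**Example 1.** Let $G\le\mathrm{SL}_2$ be the binary icosahedral group. The modules $\mathrm{Sym}^jV$ with $j\le5$ are irreducible for $G$ and pairwise non-isomorphic. Hence $G$ and $\mathrm{SL}_2$ span the same algebra on $\bigoplus_{j\le5}V^{\otimes j}$, and satisfy the same equations of degree at most $5$. Since $G^u$ is trivial, $d(2)\ge 6$.

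We use three results on finite groups.

**Fact 1** (Feit and Thompson [7]). *Let $p$ be a prime. If a finite group has a faithful complex representation of dimension less than $(p-1)/2$, then its Sylow $p$-subgroup is abelian and normal.*

**Fact 2** (Itô; see [13, Theorem 6.15]). *The dimension of an irreducible complex representation of a finite group divides the index of every abelian normal subgroup.*

**Fact 3** (Guralnick and Tiep [10, Theorem 1.4]). *Let $N$ be a complex vector space of dimension greater than $6$, and let $\mathcal G$ be $\mathrm{GL}(N)$, $\mathrm O(N)$ or $\mathrm{Sp}(N)$. If $F\le\mathcal G$ is reductive and $\mathrm{End}_F(N^{\otimes4})=\mathrm{End}_{\mathcal G}(N^{\otimes4})$, then $F$ contains $[\mathcal G,\mathcal G]$.*

We only apply Fact 3 to finite groups $F$, with $\dim N\ge9$.

## 3. Closures of Bounded Degree

Polynomial invariants of a given degree can be computed as a linear span. This is familiar from program analysis [17] and from algorithms for Zariski closures [6].

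**Definition 2.** For $G\le\mathrm{GL}(V)$ and $d\ge1$, let $A_d(G)\subseteq\mathrm{End}(V^{\otimes d})$ be the linear span of the $g^{\otimes d}$ with $g\in G$. The *closure of $G$ in degree $d$* is
$$\mathrm{cl}_d(G)=\{h\in\mathrm{GL}(V)\mid h^{\otimes d}\in A_d(G)\}.$$

For $x\in E$ we write $x^{(d)}=\sum_{i=1}^d 1\otimes\cdots\otimes x\otimes\cdots\otimes1$, with $x$ in position $i$. The following properties are proved in Appendix A.

**Proposition 1.** *Let $K=\mathrm{cl}_d(G)$.*

1. *$K$ is a group containing $G$ and the scalars. It is the set of invertible common zeros of the homogeneous polynomials of degree $d$ that vanish on $G$.*
2. *$\mathrm{cl}_d(K)=K$, and $K\subseteq \mathrm{cl}_j(G)$ for $1\le j\le d$.*
3. *$\mathrm{Lie}(K)=\{x\in E\mid x^{(d)}\in A_d(G)\}$.*
4. *For $1\le j\le d$, every tensor in $E^{\otimes j}$ fixed by $G$ is fixed by $K$.*
5. *Every $G$-stable subspace of $V$ is $K$-stable.*

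*Moreover, if $G$ is reductive:*

6. *$K$ is reductive, and $A_d(G)$ is the commutant of $\mathrm{End}_G(V^{\otimes d})$.*
7. *If $d\ge2$, every $G$-stable subspace of $E$ is $K$-stable.*

## 4. Envelopes of Bounded Degree

From now on $c=470$. We treat in turn simple Lie algebras, reductive groups, and arbitrary groups.

### 4.1 Finite Subgroups of Simple Groups

Let $\mathfrak g$ be a complex simple Lie algebra and let $\Gamma=\mathrm{Aut}(\mathfrak g)^\circ$. We call a subgroup $F\le\mathrm{Aut}(\mathfrak g)$ *$t$-dense* if, for $1\le j\le t$, every tensor in $\mathfrak g^{\otimes j}$ fixed by $F$ is fixed by $\Gamma$.

Let $\theta$ be the highest root and $\rho$ the half-sum of the positive roots, and put $b=\langle\rho,\theta^\vee\rangle$. Our first lemma plays Weyl's dimension formula against the divisibility properties of character degrees.

**Lemma 1.** *Let $p>2\dim\mathfrak g+1$ be a prime, and let $a\ge1$ be such that $p$ divides $2a+b$. Then no finite subgroup of $\mathrm{Aut}(\mathfrak g)$ is $2a$-dense. Such an $a$ exists with $a\le p-1$.*

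*Proof.* Let $F$ be finite and $2a$-dense. Let $C\subseteq\mathfrak g^{\otimes a}$ be the irreducible $\Gamma$-submodule of highest weight $a\theta$. It occurs with multiplicity one and diagram automorphisms fix $\theta$, so $C$ is stable under $\mathrm{Aut}(\mathfrak g)$.

An $F$-stable subspace of $C$ is the image of an $F$-equivariant projection of $\mathfrak g^{\otimes a}$. Through the Killing form, this projection is an $F$-fixed tensor in $\mathfrak g^{\otimes 2a}$. It is therefore fixed by $\Gamma$, and the subspace is $\Gamma$-stable. Hence $C$ is irreducible for $F$.

By Weyl's formula,
$$\dim C=\prod_{\alpha>0}\frac{\langle a\theta+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.$$
All numerators are integers, and the one for $\alpha=\theta$ is $2a+b$. Each denominator is the height of a positive coroot, so it lies strictly between $0$ and $\dim\mathfrak g<p$. Thus $p$ divides $\dim C$.

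On the other hand, $F$ acts faithfully on $\mathfrak g$. By Fact 1 its Sylow $p$-subgroup is abelian and normal. By Fact 2, $p$ does not divide $\dim C$, a contradiction.

The last claim holds because $p$ is odd and $0<b<p$. ∎

For classical algebras of large rank the degree can be made independent of the dimension.

**Lemma 2.** *Let $\mathfrak g$ be $\mathfrak{sl}(N)$, $\mathfrak{so}(N)$ or $\mathfrak{sp}(N)$ with $\dim N\ge9$. Then no finite subgroup of $\mathrm{Aut}(\mathfrak g)$ is $16$-dense.*

*Proof.* Let $F$ be finite and $16$-dense, and put $F_0=F\cap\Gamma$. Since $\mathfrak g\ne\mathfrak{so}_8$, the index of $F_0$ in $F$ is at most $2$.

We first show that every $v\in\mathfrak g^{\otimes8}$ fixed by $F_0$ is fixed by $\Gamma$. Write $v=v_++v_-$, where $F$ fixes $v_+$ and acts on $v_-$ by signs. Both $v_+$ and $v_-\otimes v_-$ are fixed by $F$, hence by $\Gamma$. So $\Gamma$ maps $v_-$ to $\pm v_-$. Being connected, it fixes $v_-$.

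Let $S$ be $\mathrm{SL}(N)$, $\mathrm{SO}(N)$ or $\mathrm{Sp}(N)$ according to $\mathfrak g$. The adjoint map $S\to\Gamma$ is onto and has finite kernel, so the preimage $\tilde F$ of $F_0$ is finite. Multiplication $\mathfrak g\otimes\mathfrak g\to\mathrm{End}(N)$ is $S$-equivariant and onto (Appendix B). Its fourth tensor power is an equivariant surjection
$$\mathfrak g^{\otimes8}\to\mathrm{End}(N^{\otimes4}).$$
By averaging, an $\tilde F$-fixed element of the target lifts to an $\tilde F$-fixed tensor, which is $S$-fixed by the previous paragraph. Therefore
$$\mathrm{End}_{\tilde F}(N^{\otimes4})=\mathrm{End}_S(N^{\otimes4}).$$

The right-hand side does not change when $\mathrm{SL}(N)$ is replaced by $\mathrm{GL}(N)$. Nor does it change when $\mathrm{SO}(N)$ is replaced by $\mathrm O(N)$: by the first fundamental theorem, the two groups have the same invariants in $N^{\otimes 8}$ when $\dim N>8$. Fact 3 now says that the finite group $\tilde F$ contains an infinite group, which is absurd. ∎

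**Proposition 2.** *For every complex simple Lie algebra $\mathfrak g$, no finite subgroup of $\mathrm{Aut}(\mathfrak g)$ is $c$-dense.*

*Proof.* The algebras not covered by Lemma 2 are $E_7$, $E_8$, and some algebras of dimension at most $78$. We apply Lemma 1 with the following values.

| $\mathfrak g$ | $\dim\mathfrak g$ | $b$ | $p$ | $2a$ |
|---|---|---|---|---|
| remaining small algebras | $\le78$ | | $163$ | $\le324$ |
| $E_7$ | $133$ | $17$ | $269$ | $252$ |
| $E_8$ | $248$ | $29$ | $499$ | $470$ |

In each case $2a\le c$. ∎

### 4.2 Reductive Groups

**Theorem 1.** *Let $G\le\mathrm{GL}(V)$ be reductive and let $K=\mathrm{cl}_c(G)$. Then $[K^\circ,K^\circ]=[G^\circ,G^\circ]$. Consequently $K$ is an envelope of $G$, and $K^\circ=T\cdot G^\circ$ where $T$ is the connected centre of $K^\circ$.*

*Proof.* Let $\mathfrak h\subseteq\mathfrak k\subseteq E$ be the Lie algebras of $G$ and $K$. By Proposition 1(6), $\mathfrak k$ is the direct sum of its centre and its simple ideals. It suffices to show that $\mathfrak h$ contains every simple ideal $\mathfrak g$ of $\mathfrak k$.

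The subspace $\mathfrak h$ is $G$-stable, hence $K$-stable by Proposition 1(7). It is thus an ideal of $\mathfrak k$. Suppose that $\mathfrak g\not\subseteq\mathfrak h$. Then $[\mathfrak h,\mathfrak g]\subseteq\mathfrak h\cap\mathfrak g=0$, so $G^\circ$ acts trivially on $\mathfrak g$. Let $G_1$ be the stabiliser of $\mathfrak g$ in $G$. It contains $G^\circ$, and its image $F$ in $\mathrm{Aut}(\mathfrak g)$ is finite.

We claim that $F$ is $c$-dense. Let $\tau\in\mathfrak g^{\otimes j}$ be fixed by $F$, with $1\le j\le c$, and put
$$\hat\tau=\sum_{x\in G/G_1}x\cdot\tau\ \in\ \bigoplus_{x\in G/G_1}(x\cdot\mathfrak g)^{\otimes j}\ \subseteq\ E^{\otimes j}.$$
The sum of subspaces is direct because the $x\cdot\mathfrak g$ are distinct simple ideals of $\mathfrak k$.

The tensor $\hat\tau$ is fixed by $G$, hence by $K$, by Proposition 1(4). The group $K^\circ$ stabilises each summand, so it fixes the component $\tau$. Since $K^\circ$ maps onto $\mathrm{Aut}(\mathfrak g)^\circ$, the claim follows. It contradicts Proposition 2. ∎

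### 4.3 Arbitrary Groups

**Theorem 2.** *Let $G\le\mathrm{GL}(V)$ and $d=\max(n-1,c)$. Then $\mathrm{cl}_d(G)$ is an envelope of $G$.*

*Proof.* Write $G=U\rtimes L$ and let $\mathfrak u=\mathrm{Lie}(U)$. Put $V_0=0$, and let $V_i/V_{i-1}$ be the space of $U$-fixed vectors of $V/V_{i-1}$. This gives a $G$-stable filtration $0=V_0\subsetneq\dots\subsetneq V_r=V$. Choose $L$-stable complements, $V_i=V_{i-1}\oplus W_i$, and let $n_i=\dim W_i$.

We write matrices in blocks $g_{ij}$ along $V=\bigoplus W_i$, and $\ell(g)$ for the block diagonal part of $g$. Then $L$ is block diagonal and $U$ is block upper unitriangular.

Let $K=\mathrm{cl}_c(L)$. By Proposition 1(5,7), $K$ is block diagonal and stabilises $\mathfrak u$. So $H=U\rtimes K$ is a group containing $G$. By Theorem 1,
$$H^u=U\cdot[K^\circ,K^\circ]=U\cdot[L^\circ,L^\circ]=G^u .$$

An invertible matrix $g$ lies in $H$ if and only if the following three conditions hold:

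- (a) $g$ is block upper triangular;
- (b) $\ell(g)\in K$;
- (c) $\log(g\,\ell(g)^{-1})\in\mathfrak u$.

Condition (a) is linear. Condition (b) is given by homogeneous equations of degree $c$.

For (c), assume (a). The $(i,j)$ block of the logarithm is
$$\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\sum_{i=i_0<i_1<\dots<i_k=j} g_{i_0i_1}\,g_{i_1i_1}^{-1}\;g_{i_1i_2}\,g_{i_2i_2}^{-1}\cdots g_{i_{k-1}i_k}\,g_{i_ki_k}^{-1}.$$
In each term the indices $i_1,\dots,i_k$ are distinct and at least $2$. Multiply the whole matrix by the non-zero scalar $\prod_{s\ge2}\det g_{ss}$. In a given term:

- an index $s$ among $i_1,\dots,i_k$ contributes an off-diagonal block and the adjugate of $g_{ss}$, of total degree $1+(n_s-1)=n_s$;
- every other index $s\ge2$ contributes $\det g_{ss}$, of degree $n_s$.

All entries thus become homogeneous polynomials of degree $n-n_1\le n-1$. Applying the linear forms that vanish on $\mathfrak u$ gives homogeneous equations of that degree for (c).

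So $H$ is defined by homogeneous equations of degree at most $d$, and they vanish on $G$. By Proposition 1(1,2), $G\subseteq\mathrm{cl}_d(G)\subseteq H$. ∎

The envelope of Theorem 2 is canonical. To compute it, one needs only the equations of $G$ of degree $d$, and no knowledge of $U$ or $L$.

In both proofs, $c$ can be replaced by any $t\ge2$ such that no simple subalgebra of $\mathfrak{gl}_n$ has a finite $t$-dense group of automorphisms. This gives a bound that avoids Fact 3.

**Corollary 1.** *Independently of the classification of finite simple groups, $d(n)\le8n^2$. Moreover $d(2)\le10$ and $d(3)\le36$.*

*Proof.* Let $m=\dim\mathfrak g<n^2$. Bertrand's postulate gives a prime $p$ with $2m+1<p\le4m+1$. Lemma 1 then applies with $2a\le8m$.

For $n\le3$ the only simple algebras are $\mathfrak{sl}_2$ and, when $n=3$, $\mathfrak{sl}_3$. We take $(p,a)=(11,5)$ for the former and $(19,18)$ for the latter. ∎

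## 5. Examples

### 5.1 Toeplitz matrices

The degree $n-1$ that comes from $(\dagger)$ is already needed for commutative groups. Let $n\ge3$, let $J$ be the nilpotent Jordan block of size $n$, and let
$$G=\exp\big(\mathrm{span}(J,J^2,\dots,J^{n-2})\big).$$

**Theorem 3.** *No envelope of $G$ is defined in degree $n-2$.*

*Proof.* Put $m=n-2$, and let $\varphi$ be the representation of $\mathrm{GL}(V)$ on $\bigoplus_{j=0}^mV^{\otimes j}$. The polynomials of degree at most $m$ are exactly the linear functions of $\varphi(g)$. The span $A$ of $\varphi(G)$ is an algebra, and differentiating shows that it contains $d\varphi(J^i)$ for $1\le i\le m$.

On $V^{\otimes j}$, the operator $d\varphi(J^i)$ is the power sum $p_i(J_1,\dots,J_j)$, where $J_1,\dots,J_j$ are the commuting copies of $J$. In $m$ variables, Newton's identities give $p_{m+1}=Q(p_1,\dots,p_m)$ for a polynomial $Q$. Setting variables to zero, the same identity holds in $j$ variables for every $j\le m$. Hence $d\varphi(J^{m+1})\in A$, and so $\varphi(\exp J^{n-1})\in A$.

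Every polynomial of degree at most $m$ that vanishes on $G$ therefore vanishes at $\exp J^{n-1}$. This matrix is unipotent and does not belong to $G$. ∎

Theorems 2 and 3 together determine the optimal degree.

**Corollary 2.** *For $n\ge3$ we have $n-1\le d(n)\le\max(n-1,470)$. In particular, $d(n)=n-1$ for $n\ge471$.*

### 5.2 The Tits alternative

A finitely generated linear group is either virtually solvable or contains a free group of rank two. Theorem 1 decides which case holds by a fixed number of rounds of linear algebra.

**Corollary 3.** *Deciding whether $g_1,\dots,g_s\in\mathrm{GL}_n(\mathbb Q)$ generate a virtually solvable group is in $\mathsf{NC}^2$, with $n$ part of the input.*

*Proof.* Let $G$ be the Zariski closure of the generated group, and let $\mathfrak k=\mathrm{Lie}(\mathrm{cl}_c(G))$. The generated group is virtually solvable if and only if $G^\circ$ is solvable. We show that this is equivalent to solvability of $\mathfrak k$.

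One direction is clear, since $G\subseteq \mathrm{cl}_c(G)$. For the other, suppose that $G^\circ$ is solvable and use the notation of Theorem 2. Then $L^\circ$ is a torus, and so is $K^\circ$ by Theorem 1. Conditions (a) and (b) have degree at most $c$, so they hold on $\mathrm{cl}_c(G)$. Its identity component is thus an extension of a torus by a unipotent group, and is solvable.

To compute $\mathfrak k$ we use a sum of squares, as in Tzeng's test for path equivalence [23]. Put $M=n^{2c}$ and identify $\mathrm{End}(V^{\otimes c})$ with $\mathbb C^M$. The algebra $A_c(G)$ is spanned by the rational vectors $v_w=w^{\otimes c}$, where $w$ ranges over the products of fewer than $M$ generators.

Let $R_i$ be the matrix of left multiplication by $g_i^{\otimes c}$, and let $\Phi(X)=\sum_iR_iXR_i^{\mathsf T}$. Then
$$B=\sum_{j<M}\Phi^j\big(v_1v_1^{\mathsf T}\big)=\sum_wv_wv_w^{\mathsf T}$$
has column space $A_c(G)$. By Proposition 1(3), a spanning set of $\mathfrak k$ is obtained from the kernel of $(x,y)\mapsto x^{(c)}-By$. By Cartan's criterion, $\mathfrak k$ is solvable if and only if $\mathrm{tr}([x,y]z)=0$ for all $x,y,z$ in that set.

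Powers and kernels of rational matrices are computable in $\mathsf{NC}^2$ [5], and we use a constant number of such stages. ∎

The circuits have polynomial size with a very large exponent, so this is a statement about complexity rather than a practical method.

### 5.3 Liouvillian solutions

Consider a system $y'=Ay$ over $\mathbb C(z)$ with differential Galois group $G$. All its solutions are Liouvillian if and only if $G^\circ$ is solvable [19]. Singer's algorithm [21] tests this with symmetric powers whose order is governed by Jordan's constant. The method of [2] finds the Lie algebra of $G$ among the submodules of the endomorphism module, and validates its candidate by computing a reduced form. Theorem 1 gives a direct test.

We assume that the system is completely reducible. Passing to the direct sum of its composition factors ensures this, and does not affect solvability of $G^\circ$. Let $\mathcal E$ be the space of matrices $P$ over $\mathbb C(z)$ satisfying
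$$P'=A^{(c)}P-PA^{(c)}.$$
Let $\mathfrak k_A$ be the Lie algebra of those $x\in\mathfrak{gl}_n(\mathbb C(z))$ for which $x^{(c)}$ commutes with $\mathcal E$.

**Corollary 4.** *All solutions of $y'=Ay$ are Liouvillian if and only if $\mathfrak k_A$ is abelian.*

*Proof.* Let $Y$ be a fundamental matrix in a Picard–Vessiot field $\Omega$. By the Galois correspondence, conjugation by $Y^{\otimes c}$ identifies $\mathcal E$ with $\mathrm{End}_G(V^{\otimes c})$. The conditions defining $\mathfrak k_A$ are linear. So by Proposition 1(3,6), conjugation by $Y$ identifies $\mathfrak k_A\otimes\Omega$ with $\mathrm{Lie}(\mathrm{cl}_c(G))\otimes\Omega$.

By Theorem 1, this algebra is abelian exactly when $G^\circ$ is. As $G$ is reductive, $G^\circ$ is abelian exactly when it is solvable. ∎

## 6. Toric Envelopes

The envelopes of Section 4 may have components that do not meet $G$. To remove them we need polynomials that separate components. The next lemma is a character-ratio argument of the kind used for McKay graphs [15]. The gap it needs comes from the group being a closure in constant degree.

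Let $\delta=1-\cos(\pi/c)$, and let $D\ge c$ be the least integer with
$$2\delta D\ge n^3\ln\big(c(D+1)\big).$$
Then $D=O(n^3\log n)$.

**Lemma 3.** *Let $L$ be reductive and $K=\mathrm{cl}_c(L)$. Every irreducible representation of $\Pi=K/K^\circ$ occurs in $W=(E^{\otimes D})^{K^\circ}$.*

*Proof.* Choose a maximal compact subgroup $K_0$ of $K$, and an inner product for which it is unitary. It meets every component of $K$, and $K_0^\circ$ is Zariski dense in $K^\circ$. So the character of $W$ at $x\in K_0$ is
$$\chi(x)=\int_{K_0^\circ}|\mathrm{tr}(xk)|^{2D}\,dk .$$
We estimate three quantities.

(a) *Every unitary $y\in K\setminus K^\circ$ satisfies $|\mathrm{tr}\,y|\le n-\delta$.* The scalars lie in $K^\circ$, so we may assume $\mathrm{tr}\,y\ge0$. Suppose that all eigenvalues of $y$ have argument in $(-\pi/c,\pi/c)$. Then $y=\exp(iX)$ with $X$ Hermitian and $\|X^{(c)}\|<\pi$. By interpolation, $X^{(c)}$ is a polynomial in $y^{\otimes c}=\exp(iX^{(c)})$, and so it lies in $A_c(L)$. Proposition 1(3) gives $y\in K^\circ$, a contradiction. Hence some eigenvalue has real part at most $\cos(\pi/c)$, which proves the estimate. It follows that $|\chi(x)|\le(n-\delta)^{2D}$ for $x\notin K^\circ$.

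(b) *$\dim W\ge n^{2D}(D+1)^{-n^2}$.* Let the irreducible constituents of the $K^\circ$-module $V^{\otimes D}$ have dimensions $d_i$ and multiplicities $m_i$. Then $\dim W=\sum m_i^2$, and
$$\sum d_i^2=\dim A_D(K^\circ)\le\dim\mathrm{Sym}^DE\le(D+1)^{n^2}.$$
Now apply the Cauchy–Schwarz inequality to $n^D=\sum m_id_i$.

(c) *$|\Pi|\le c^{n^2}$.* This is Bézout's inequality [11], since $K$ is defined by equations of degree $c$ in $n^2$ variables.

The choice of $D$ gives $(n-\delta)^{2D}\le n^{2D}(c(D+1))^{-n^2}$. By (b) and (c), we get $\dim W>(|\Pi|-1)(n-\delta)^{2D}$. By (a), an irreducible representation $\sigma$ of $\Pi$ has multiplicity at least
$$\frac{\dim\sigma}{|\Pi|}\Big(\dim W-(|\Pi|-1)(n-\delta)^{2D}\Big)>0 .$$
∎

**Theorem 4.** *Every $G\le\mathrm{GL}(V)$ has a toric envelope defined in degree $O(n^3\log n)$.*

*Proof.* We keep the notation of Theorem 2. Let $T$ be the connected centre of $K^\circ$. By Theorem 1, $M=K^\circ L$ equals $T\cdot L$. So $U\rtimes M=T\cdot G$ lies between $G$ and $H$, and is a toric envelope. It is defined by conditions (a) and (c) together with $\ell(g)\in M$. It therefore suffices to prove that $\mathrm{cl}_D(M)=M$.

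Let $x\in\mathrm{cl}_D(M)$. Then $x\in\mathrm{cl}_c(K)=K$. By Proposition 1(4), $x$ fixes every $M$-fixed vector of $W$.

By Lemma 3, the permutation module $\mathbb C[K/M]$ embeds in a direct sum of copies of $W$. The components of the basis vector indexed by the coset $M$ are $M$-fixed. So $x$ fixes that vector, which means that $x\in M$. ∎

## 7. Directions for future work

The constant $470$ comes from $E_8$, where Lemma 1 is certainly wasteful. The best constant for Theorem 1 is at least $6$, by Example 1. The classification of finite subgroups of exceptional groups should bring it much closer to that value, and might yield $d(n)$ for small $n$ as well.

For toric envelopes, our bounds leave a gap between $n-1$ and $O(n^3\log n)$.

Our results concern the first step of Hrushovski's algorithm. They reduce the number of monomials in its equations to $2^{O(n\log n)}$, and to a polynomial in the reductive case. The later steps, which recover the torus and the group of components, depend on arithmetic data of the input and are not improved here.

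## References

1. E. Amzallag, A. Minchenko, G. Pogudin. Degree bound for toric envelope of a linear algebraic group. *Math. Comp.* 91, 2022.
2. M. Barkatou, T. Cluzeau, L. Di Vizio, J.-A. Weil. Computing the Lie algebra of the differential Galois group of a linear differential system. *ISSAC*, 2016.
3. R. Beals. Algorithms for matrix groups and the Tits alternative. *J. Comput. Syst. Sci.* 58, 1999.
4. A. Borel. *Linear Algebraic Groups*. Springer, 1991.
5. A. Borodin, J. von zur Gathen, J. Hopcroft. Fast parallel matrix and GCD computations. *Inform. Control* 52, 1982.
6. H. Derksen, E. Jeandel, P. Koiran. Quantum automata and algebraic groups. *J. Symb. Comput.* 39, 2005.
7. W. Feit, J. G. Thompson. Groups which have a faithful representation of degree less than $(p-1)/2$. *Pacific J. Math.* 11, 1961.
8. R. Feng. Hrushovski's algorithm for computing the Galois group of a linear differential equation. *Adv. Appl. Math.* 65, 2015.
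9. R. Goodman, N. Wallach. *Symmetry, Representations, and Invariants*. Springer, 2009.
10. R. M. Guralnick, P. H. Tiep. Decompositions of small tensor powers and Larsen's conjecture. *Represent. Theory* 9, 2005.
11. J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. *Theor. Comput. Sci.* 24, 1983.
12. E. Hrushovski. Computing the Galois group of a linear differential equation. *Banach Center Publ.* 58, 2002.
13. I. M. Isaacs. *Character Theory of Finite Groups*. Academic Press, 1976.
14. N. M. Katz. Larsen's alternative, moments, and the monodromy of Lefschetz pencils. In *Contributions to Automorphic Forms, Geometry, and Number Theory*, 2004.
15. M. W. Liebeck, A. Shalev, P. H. Tiep. On the diameters of McKay graphs for finite simple groups. *Israel J. Math.* 241, 2021.
16. G. D. Mostow. Fully reducible subgroups of algebraic groups. *Amer. J. Math.* 78, 1956.
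17. M. Müller-Olm, H. Seidl. Precise interprocedural analysis through linear algebra. *POPL*, 2004.
18. K. Nosan, A. Pouly, S. Schmitz, M. Shirmohammadi, J. Worrell. On the computation of the Zariski closure of finitely generated groups of matrices. *ISSAC*, 2022.
19. M. van der Put, M. F. Singer. *Galois Theory of Linear Differential Equations*. Springer, 2003.
20. A. Sawicki, L. Mattioli, Z. Zimborás. Universality verification for a set of quantum gates. *Phys. Rev. A* 105, 2022.
21. M. F. Singer. Liouvillian solutions of $n$-th order homogeneous linear differential equations. *Amer. J. Math.* 103, 1981.
22. M. Sun. A new bound on Hrushovski's algorithm for computing the Galois group of a linear differential equation. *Comm. Algebra* 47, 2019.
23. W.-G. Tzeng. On path equivalence of nondeterministic finite automata. *Inform. Process. Lett.* 58, 1996.

## A. Proofs for Section 3

*Proof of Proposition 1.*

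1. The space $A_d(G)$ is a unital subalgebra of a matrix algebra, so it contains the inverses of its invertible elements. The map $h\mapsto h^{\otimes d}$ is multiplicative, so $K$ is a group. The homogeneous polynomials of degree $d$ are the maps $h\mapsto\lambda(h^{\otimes d})$ with $\lambda$ linear. Such a map vanishes on $G$ exactly when $\lambda$ vanishes on $A_d(G)$.

2. The first claim holds because $A_d(K)=A_d(G)$. For the second, let $f$ be homogeneous of degree $j$ and vanish on $G$. For each matrix entry $x_{kl}$, the polynomial $f\,x_{kl}^{\,d-j}$ vanishes on $K$. An invertible matrix has a non-zero entry, so $f$ vanishes on $K$.

3. We have $\exp(sx)^{\otimes d}=\exp(s\,x^{(d)})$. This lies in $A_d(G)$ for all $s$ if and only if $x^{(d)}$ does.

4. A $G$-fixed element of $E^{\otimes j}=\mathrm{End}(V^{\otimes j})$ commutes with $A_j(G)$. By item 2, this algebra contains $h^{\otimes j}$ for every $h\in K$.

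5. By item 2, $K\subseteq A_1(G)$.

6. By item 5, $K$ and $G$ have the same stable subspaces in $V$, so $K$ acts completely reducibly. The second claim is the double centraliser theorem.

7. A $G$-stable subspace of $E$ is the image of a $G$-equivariant projection. Through the trace form, this projection is a $G$-fixed tensor in $E\otimes E$. By item 4 it is fixed by $K$. ∎

## B. Proofs for Section 4

We check that the products $xy$, with $x,y\in\mathfrak g$, span $\mathrm{End}(N)$ in the three cases of Lemma 2. We write $e_{ij}$ for the matrix units.

For $\mathfrak{sl}(N)$, we have $e_{ik}=e_{ij}e_{jk}$ for any $j\notin\{i,k\}$.

For $\mathfrak{so}(N)$, put $s_{ij}=e_{ij}-e_{ji}$. Then $s_{ij}s_{jk}=e_{ik}$ for distinct $i,j,k$. Moreover $s_{ij}^2=-e_{ii}-e_{jj}$, and these matrices span the diagonal ones because $\dim N\ge3$.

For $\mathfrak{sp}(N)$ with form $\omega$, the maps $x_v=\omega(v,\cdot)\,v$ lie in $\mathfrak g$, and $x_vx_w=\omega(v,w)\,\omega(w,\cdot)\,v$. The pairs with $\omega(v,w)\ne0$ are dense in $N\times N$. So the span of these products contains every map of rank one. ∎
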